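\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\cS}{\mathcal S}
\newcommand{\head}[1]{\par\vskip 0.5 true cm\noindent{\bf #1}\par\medskip}
\newcommand{\state}[2]{\par\medskip{\bf #1} {\it #2}\par\medskip}

\begin{document}
\title{Large handle additions on simple 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a boundary component of genus at least two of a simple 3-manifold $M$, and let $x$ be the least value of $-\chi$ on essential surfaces with non-empty boundary in $F$. For every $g\ge 20(x+2)$, infinitely many separating 2-handle additions along $F$ create an essential closed surface of genus $g$. For $2g-2<x$, only finitely many do. The number $x$ is finite if the other boundary components are tori. So the non-finiteness which Qiu and Wang found in a handlebody of genus 3 holds, in all large genera, for every simple knot in every handlebody of genus at least two. Each such handlebody contains a small knot for which it holds in every genus $g\ge2$. Examples show that $x$ can be infinite, and that no bound on $g$ works for all $M$.
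\end{abstract}

\head{\S 1. Introduction.}

Throughout, 3-manifolds are compact and orientable. Surfaces in them are orientable and properly embedded unless we say otherwise. A sphere in $M$ is {\it essential} if it bounds no ball. Any other connected surface is {\it essential} if it is incompressible and not parallel into $\partial M$; it may be $\partial$-compressible. A connected 3-manifold is {\it simple} if it has no essential sphere, disc, annulus or torus, and {\it small} if it has no essential closed surface. A knot is simple or small if its exterior is. A simple manifold with a boundary component of genus at least two is hyperbolic, with cusps at the boundary tori and the remaining boundary totally geodesic [T].

A {\it slope} is an isotopy class of essential simple closed curves in $\partial M$. We write $M[r]$ for $M$ with a 2-handle attached along the slope $r$, any resulting boundary sphere being filled by a ball. Qiu and Wang [QW1] asked:

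\state{Question 1.}{Suppose that $M$ is simple and has no essential closed surface of genus $g$. For how many slopes $r$ does $M[r]$ have one?}

Call a closed surface in $M[r]$ {\it new} if it cannot be isotoped into $M$. Under the hypothesis of Question 1, every essential closed surface of genus $g$ in $M[r]$ is new. For a component $F$ of $\partial M$ put
$$x(M,F)=\min\{-\chi(S): S\subset M \text{ is essential and } \emptyset\ne\partial S\subset F\},$$
with $x(M,F)=\infty$ if there is no such surface. Our main result says that this number governs Question 1.

\state{Theorem 1.}{Let $M$ be simple, let $F$ be a component of $\partial M$ of genus at least two, and let $x=x(M,F)$.

(1) For every $g\ge 20(x+2)$ there are infinitely many separating slopes $r$ in $F$ such that $M[r]$ is simple and contains a new essential separating closed surface of genus $g$.

(2) If $2g-2<x$, then $M[r]$ contains a new essential closed surface of genus $g$ for only finitely many separating slopes $r$ in $F$. If $x=\infty$, this happens for no slope in $F$, separating or not.

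(3) If $\chi(F)<\chi(\partial M-F)$, then $x<\infty$. In particular $x<\infty$ if all other components of $\partial M$ are tori.}

The range of $g$ in (1) can be the largest possible, whatever the genus of $F$.

\state{Theorem 2.}{For each $h\ge2$ the handlebody of genus $h$ contains a simple small knot whose exterior satisfies the conclusion of Theorem 1 (1) for every $g\ge 2$.}

On the other hand, Theorem 1 (1) cannot be freed of $x$.

\state{Theorem 3.}{(1) There is a simple manifold $M$, bounded by four surfaces of genus two, such that $M[r]$ is small for every slope $r$ in $\partial M$.

(2) For all $h\ge2$ and $n\ge1$ there is a simple manifold $M$ with connected boundary of genus $h$ such that no $M[r]$ contains a new essential closed surface of genus at most $n$.}

{\bf Remarks on the theorems.}

(1) On a torus boundary the answer to Question 1 is ``finitely many'', by Thurston [T] for $g\le1$ and by Hatcher [H] in general. For $F$ of higher genus, Scharlemann and Wu [SW] proved that $M[r]$ is simple for all but finitely many separating slopes $r$ in $F$. Lackenby [L] proved a related finiteness theorem for attaching handlebodies.

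(2) Qiu and Wang [QW1] constructed a simple small knot in the handlebody of genus 3 with infinitely many such slopes for each even $g>0$. In [QW2] they constructed a second knot in the same handlebody which works for all $g\ge2$. This is the strongest earlier result we know, and it is the case $h=3$ of Theorem 2. By Theorem 1, the behaviour in large genus is shared by every simple manifold with exactly one non-toral boundary component.

(3) Theorem 1 locates the change from ``finitely many'' to ``infinitely many'' up to a universal factor. We do not decide, for general $M$, what happens when $x/2+1\le g<20(x+2)$, and we make no claim that the constant 20 is optimal. The knots of Theorem 2 have $x\le2$, so part (2) is sharp for them.

\medskip
{\bf Remarks on the proofs and the plan of the paper.} As in [Q] and [QW1], we tube a surface repeatedly along arcs in the boundary and then cap it off, using the handle addition lemma. Here the starting surface is arbitrary. It may have many parallel boundary curves, and the difficulty is to join them into one curve without creating a compression. In \S2 we set up a structure which certifies incompressibility and survives tubing. In \S3 we prove Theorem 1 (1), granting the existence of certain arcs, and in \S4 we find these arcs. The rest of Theorem 1 is proved in \S5, and Theorems 2 and 3 in \S6.

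Several ideas are borrowed. Freedman, Howards and Wu [FHW] showed that an incompressible surface can usually be extended along some arc; Proposition 3.0 is a variant with the additional control we need. Its first part is close to the bounds on projections of discs in [Li] and [MS], and incompressible surfaces are built from sequences of curves in [IOR]. Its second part adapts the Scharlemann cycle arguments of [CGLS] and [Wu]. Lemma 5.2 is a form of the length estimate of [HWZ]. The knots in Theorem 2 are those of Frigerio, Martelli and Petronio [FMP], whose normal surface count is also the model for Theorem 3 (1).

\head{\S 2. Construction of surfaces by tubing.}

In \S\S2--5, $M$ and $F$ are as in Theorem 1. By [Wa], an incompressible surface with boundary in $F$ can be isotoped into a collar of $F$ exactly when all its components are $\partial$-parallel. This gives the following standard fact.

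\medskip
$(*)$ {\it Let $S'$ be obtained by $\partial$-compressions from a connected incompressible surface $S$ with boundary in $F$. Then $S'$ is incompressible, and $S$ is $\partial$-parallel if and only if all components of $S'$ are.}
\medskip

A {\it pair} $(N,B)$ consists of an irreducible 3-manifold $N$ without closed components and a compact $\pi_1$-injective surface $B\subset\partial N$ without disc components. A disc in $N$ is {\it short} if its boundary is essential in $\partial N$ and meets $B$ in at most one arc. The pair is {\it firm} if it has no short disc. Note that a disc which meets $B$ in exactly one arc, essential in $B$, is short. For an essential arc $\alpha$ in a non-annular component of $B$, we write $B_\alpha$ for $B$ with an open band about $\alpha$ removed.

\state{Lemma 2.1.}{Let $N'$ be obtained from a pair $(N,B)$ by gluing some components of $B$ to others, and let $B'$ be the union of the remaining components. If $(N',B')$ has a short disc, so does $(N,B)$. If the first disc misses $B'$, the second can be chosen to miss $B'$.}

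{\bf Proof.} Isotope the short disc $D$, without adding arcs in $B'$, to meet the gluing surface minimally. There are no circles of intersection. If there are no arcs, $D$ is short in $(N,B)$. Otherwise some outermost subdisc $D_0$ of $D$ misses $B'$, and so meets $B$ in one arc. If $\partial D_0$ were inessential in $\partial N$, then $D_0$ would be parallel into $\partial N$ and we could reduce the intersection. So $D_0$ is short. \qed

\medskip
{\bf Regions and tubing.} Let $\cS$ be the set of non-empty surfaces $S\subset M$ such that

(i) each component of $S$ is essential and has non-empty boundary contained in $F$;

(ii) the components of $M-S$ can be coloured with two colours so that the colour changes across $S$.

\noindent Put $b(S)=|\partial S|$ and $\kappa(S)=b(S)-\chi(S)$. If $b(S)=1$, then $S$ is connected and separating, of genus $\kappa(S)/2$.

The curves $\partial S$ cut $F$ into {\it regions}. Cutting $M$ along $S$ gives a pair $(N,B)$, where $B$ is the disjoint union of the regions. Let $\Gamma$ be the connected bipartite graph whose vertices are the regions and whose edges are the curves of $\partial S$. A region with one boundary curve is a {\it leaf}.

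Let $\alpha$ be an essential arc in a non-annular region $R$, with band neighbourhood $V$. Let $S(\alpha)$ be $S\cup V$ with its interior pushed into the interior of $M$. We call this tubing a {\it merge} if the ends of $\alpha$ lie on different curves, and a {\it split} otherwise. A merge lowers $b$ by one and preserves $\kappa$. A split raises $b$ by one and $\kappa$ by two. The region $R$ is replaced by $R_\alpha$, and the regions $U_1,U_2$ beyond the ends of $\alpha$ (possibly equal) are replaced by the {\it new region} $U_1\cup V\cup U_2$.

The part of $N$ with the colour of $R$ is unchanged, with $S\cup V$ in place of $S$. The other part gains a 1-handle, over which the band runs once, so $S(\alpha)$ is incompressible on that side. Hence $S(\alpha)$ is compressible exactly when $N$ has a disc whose boundary is essential and misses $B_\alpha$. If $S(\alpha)$ is incompressible, it lies in $\cS$ by $(*)$.

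\medskip
{\bf Cores.} Let $A$ be obtained by cutting $B$ along a possibly empty family of disjoint arcs, the {\it core arcs}. A {\it core} for $S$ is a firm pair $(N_0,A)$ together with an identification
$$(N,B)=(N_0\cup_{A\times0}(B\times I),\ B\times 1).$$
Equivalently, the core arcs $\beta$ lie in disjoint discs $\beta\times I$, each meeting $B$ in just that arc, and cutting along these discs gives a firm pair. The definition makes sense for $S(\alpha)$ before we know that it is incompressible.

\state{Lemma 2.2.}{A surface with a core is incompressible. Every $S\in\cS$ has a core, which can be chosen independently in each component of $N$.}

{\bf Proof.} No disc in $B\times I$ with essential boundary misses $B\times1$. So the first statement follows from Lemma 2.1.

For the second, choose disjoint discs in $N$, each meeting $B$ in one arc, so that the cut surface $A$ has no disc component. There are at most $-\chi(B)$ of them. Take as many as possible and, subject to this, let the cut manifold $N_0$ have as few components as possible.

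Suppose $(N_0,A)$ has a short disc $D$. Since $\partial N_0-A$ is incompressible, $D$ meets $A$ in an essential arc. By maximality this arc spans an annulus component $A_1$ of $A$. The boundary of a neighbourhood of $A_1\cup\partial D$ bounds a disc in $N_0$, hence a disc in $\partial N_0-A$. So the component $W$ of $N_0$ containing $D$ is a solid torus, which meets $A$ only in the longitudinal annulus $A_1$. If one of our discs joins $W$ to another component of $N_0$, replacing it by $D$ reduces the number of components. Otherwise the component of $N$ containing $W$ is a product over a region, and $S$ has a $\partial$-parallel component. Both are impossible. \qed

\medskip
Fix a core, and put $A_R=A\cap R$ for each region $R$. We say that $R$ is

\smallskip
{\it tight} if it contains no core arc;

{\it free} if some boundary curve of $A_R$ is non-peripheral in $R$;

{\it covered} otherwise.
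\smallskip

\noindent In a covered region, $A_R$ consists of collars of those curves of $\partial R$ which the core arcs miss. We call these curves {\it untouched}, and the other curves of $\partial R$ {\it touched}. Annuli are always tight. A leaf containing a core arc is free, so no leaf is covered. A free region is not a pair of pants.

An essential arc $\alpha$ in a non-annular region $R$ is {\it good} if the pair
$$\big(N_0\cup_{A_R\times 0}(R\times I),\ (A-A_R)\cup (R_\alpha\times1)\big)$$
is firm. By Lemma 2.1 it suffices that
$$(R\times I,\ (A_R\times0)\cup(R_\alpha\times1))\quad\text{is firm.}\eqno(2.1)$$
If all regions are tight, $\alpha$ is good exactly when $(N,B_\alpha)$ is firm.

If $B'$ denotes the union of the regions of $S(\alpha)$, then $M$ cut along $S(\alpha)$ is $N\cup_{B_\alpha}(B'\times I)$. So for a good arc the pair in the definition is a core for $S(\alpha)$, and $S(\alpha)\in\cS$. We always use this core. The core arcs in $R$ are discarded, so that the components of $R_\alpha$ are tight. The other core arcs are kept, and the new region gains the cocore of $V$.

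\state{Lemma 2.3.}{(1) Tube along a good arc, and suppose that $U_1$ and $U_2$ are tight or free. Then the new region is free, except when a merge joins two distinct annuli or a split attaches a band to an annulus. In these two cases it is a covered pair of pants.

(2) Let $R$ be covered, and let $\alpha\subset R$ be an essential arc with ends on untouched curves. Then $S(\alpha)$ is incompressible. If $R$ is a pair of pants, it has a good arc of this kind: the arc joining the untouched curves if there are two, and the arc from the untouched curve to itself if there is one.}

{\bf Proof.} (1) A non-peripheral curve of $U_i$ stays non-peripheral. If $U_i$ is tight and not an annulus, the boundary curve of $U_i$ to which the band is attached becomes non-peripheral. The same holds if the band joins the two boundary curves of one annulus. The remaining cases are the two exceptions.

(2) Let $C$ be a collar of the touched curves. The pair $(R\times I,(A_R\times0)\cup(C\times1))$ is homeomorphic to $(R\times I,\partial R\times I)$, which is firm. By Lemma 2.1, no disc in $N$ with essential boundary misses $(B-R)\cup C$. Since $C\subset R_\alpha$, the surface $S(\alpha)$ is incompressible. For the stated arcs in a pair of pants we have $R_\alpha=C$ up to isotopy, so (2.1) holds. \qed

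\head{\S 3. Proof of Theorem 1 (1), granting the existence of good arcs.}

We say that two arcs {\it cross} if they cannot be isotoped to be disjoint. The next proposition is proved in \S4.

\state{Proposition 3.0.}{(1) Let $R$ be a free region, and let $\varphi$ be a pseudo-Anosov map of $R$ preserving each boundary curve. Let $R'\subset R$ be a subsurface with essential boundary, one of whose boundary curves is non-peripheral in $R$. Then $(R\times I,(A_R\times0)\cup(\varphi^n(R')\times1))$ is firm for all large $n$. In particular, for each essential arc $\alpha\subset R$, the arc $\varphi^n(\alpha)$ is good for all large $n$.

(2) Suppose that all regions are tight, and that $\alpha,\alpha'$ are crossing essential arcs in one region. Then $\alpha$ is good or $S(\alpha')$ is incompressible.}

Thus a free region has good arcs of every topological type. Call $S\in\cS$, with its core, {\it ready} if no region is covered. Lemma 2.3 gives two operations on ready surfaces.

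\smallskip
{\it Merging wave.} Merge along a good arc. As long as the new region is a covered pair of pants, merge its two untouched curves along its good arc. This stops because $b$ decreases. In $\Gamma$, each merge folds together two edges with a common vertex, so the number of regions does not increase.

\smallskip
{\it Splitting wave.} Let $e_1,\dots,e_k$ be parallel curves of $\partial S$ which lead from a region $R$, through $k-1$ annular regions, to a non-annular region $U\neq R$. Split $e_1$ along a good arc of $R$. Then split $e_2,\dots,e_k$ in turn, along the good arcs of the covered pairs of pants that appear. If the first arc is non-separating in $R$, the $2k$ resulting curves form a cycle in $\Gamma$.

\smallskip
After either wave the surface is ready. The last new region, which we call the {\it end region}, is free.

\state{Lemma 3.1.}{Suppose that $S\in\cS$ and that $\partial S$ consists of $k$ parallel separating curves. Then $k$ splits and $k$ merges turn $S$ into a ready surface $S'$ with a free region, whose boundary again consists of $k$ parallel curves. If $k=1$, then infinitely many slopes arise as $\partial S'$, and both pieces of $M$ cut along $S'$ have compressible boundary.}

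{\bf Proof.} Choose a core. There are two leaves, and all other regions are annuli. By Proposition 3.0, one leaf $R$ contains a non-separating arc $\alpha$ with $S(\alpha)$ incompressible: use (1) if some leaf is free, and apply (2) to two crossing non-separating arcs otherwise.

Choose a new core for $S(\alpha)$ on the side with the colour of $R$, and keep the old core on the other side. With respect to any core, annuli are tight and the second leaf is tight or free. So the splitting wave can be completed as above. Now $\Gamma$ is a cycle of length $2k$, with a free end region $U'$ opposite to $R_\alpha$.

Run a merging wave from $U'$. It folds this cycle in $k$ merges, and its last band joins the two boundary curves of $R_\alpha$. The resulting region is a leaf with a core arc, so it is free whatever the type of $R_\alpha$ was. All other regions are tight.

If $k=1$, the merging arcs $\varphi^n(\alpha_1)$ given by Proposition 3.0 (1) produce the curves $\varphi^n(r_1)$ for a fixed non-peripheral curve $r_1\subset U'$. These are pairwise non-isotopic. Each side has gained a 1-handle, so each has compressible boundary. \qed

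\state{Lemma 3.2.}{If $x<\infty$, there is a ready surface with a free region such that $b\le4x+8$ and $\kappa\le 8x+12$.}

{\bf Proof.} An essential surface realizing $x$ has at most $x+2$ boundary curves. Either it or the union of two parallel copies of it lies in $\cS$. Among all $S\in\cS$ with $\kappa(S)\le4x+4$, choose one with $b$ least and, subject to this, with $-\chi$ least. Then $b(S)\le2x+4$, and
$$S(\alpha')\text{ is compressible for every merging arc }\alpha'.\eqno(3.1)$$
Choose a core for $S$.

Suppose some region $R$ is covered, with $j$ untouched and $t\ge1$ touched curves. If $j>t$, then $j\ge2$, and Lemma 2.3 (2) contradicts (3.1). If $j\le t$, then $\partial$-compress $S$ along the discs of all core arcs in $R$. This replaces $t$ boundary curves by $j$ and lowers $-\chi$. After deleting $\partial$-parallel components we have, by $(*)$, a member of $\cS$ which contradicts the choice of $S$.

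So $S$ is ready, and we are done if some region is free. Assume that all regions are tight. By Proposition 3.0 (2) and (3.1), every essential arc which crosses a merging arc is good. In particular no two merging arcs cross. Hence each region is an annulus, a leaf or a pair of pants.

If there is no pair of pants, apply Lemma 3.1. Otherwise let $R$ be a pair of pants. As $\chi(F)\le-2$, there is another non-annular region, so some curve $e_1\subset\partial R$ leads through annuli to a non-annular region other than $R$. The essential arc in $R$ from $e_1$ to itself crosses the arc joining the other two boundary curves. It is therefore good, and we run a splitting wave. In both cases we use at most $2x+4$ splits, which gives the bounds. \qed

\state{Proposition 3.3.}{Let $S$ be ready with a free region, and let $b=b(S)$. Then a sequence of tubings with at most $4b$ splits turns $S$ into a member of $\cS$ with one boundary curve.}

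{\bf Proof.} We begin with an observation about ready surfaces.

\smallskip
$(\dagger)$ {\it Let a free region $v$ lie on a cycle of length $\ell$ in $\Gamma$, and let $d$ be an edge at $v$ outside the cycle. Start a merging wave by merging $d$ with an edge of the cycle at $v$. Then the end region lies on a cycle of length at most $\ell$.}
\smallskip

Indeed, consider more generally a closed path with distinct edges through $v$. Folding one of its edges at $v$ with an edge outside it gives a closed path of the same length, with distinct edges, through the new region. If the wave continues, the new region was made from two annuli. The remaining edge of the first annulus is on the path, and that of the second is not. So the next fold is of the same kind. Finally, a closed path with distinct edges contains a cycle through each of its vertices. This proves $(\dagger)$.

Repeating $(\dagger)$, we reach a free region of valence two on a cycle of length at most $\ell$. Such a region has positive genus.

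\smallskip
{\it Step 1. A free region of valence two.} Run merging waves, each from the end region of the one before, until the free region is a leaf. Then run a splitting wave from a non-separating arc in this leaf. This takes at most $b$ splits and leaves at most $2b$ curves. The end region lies on a cycle. By $(\dagger)$ we obtain a free region $v$ of valence two.

\smallskip
{\it Step 2. A free region on a cycle of length two.} Choose a merging arc $\alpha_1$ in $v$, and a non-separating arc $\alpha_2$ in the leaf $L=v_{\alpha_1}$. Apply a high power of a pseudo-Anosov map of $v$ to both. By Proposition 3.0 (1) we may then assume that $v\times I$, with $A_v$ at the bottom, is firm both with $L$ and with $L_{\alpha_2}$ at the top.

Run the merging wave of $\alpha_1$. It consists of $k\le b$ merges. Afterwards $L$ is joined to the end region $w$ by parallel curves $e_1,\dots,e_k$, with $e_1=\partial L$. After its first merge the wave only glues firm pairs to the core along annuli away from $L$. So $\alpha_2$ is good, by Lemma 2.1.

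Split $e_1$ along $\alpha_2$, and let $Q$ be the new region. Then $Q$ and $L_{\alpha_2}$ form a cycle of length two. If $k=1$, then $Q$ contains $w$ and is free. If $k>1$, then $Q$ is a covered pair of pants with untouched curve $e_2$. In this case we split from the other end: split $e_k$ along a good arc of $w$, and continue as in a splitting wave through $e_{k-1},\dots,e_2$. The last band is attached to $Q$ along $e_2$. It turns $Q$ into a four-holed sphere in which the original annulus between $e_1$ and $e_2$ is non-peripheral. So this region is free.

In both cases the surface is ready and has a free region on a cycle of length two. We used $k\le b$ splits. There are at most $2b$ curves and, since $\Gamma$ has a cycle, at most $2b$ regions.

\smallskip
{\it Step 3. Folding $\Gamma$ onto that cycle.} By $(\dagger)$ we may assume that a free region $v$ has exactly two edges, both going to a region $w$. Suppose that $w$ has a further edge $d$. It leads to a third region. Split along a good non-separating arc of $v$. Then $w$ becomes free, and it is joined by three edges to the non-annular remainder of $v$. In this free region, merge $d$ with one of those three edges. The new region is free and lies on a cycle of length two, and the number of regions has dropped.

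Repeat this, using $(\dagger)$ in between. After at most $2b$ splits, $\Gamma$ is a cycle of length two through a free region. One more merge leaves a single curve. In all we used at most $b+b+2b$ splits. \qed

\medskip
To cap off these surfaces we need the following result of Jaco [J], in the form given in [CG].

\state{Handle Addition Lemma.}{Let $X$ be irreducible and let $r$ be a circle in $\partial X$. If $\partial X$ is compressible and $\partial X-r$ is incompressible, then $X[r]$ is irreducible and has incompressible boundary.}

\state{Lemma 3.4.}{Let $S\in\cS$ have a single boundary curve $r$, and suppose that both pieces of $M$ cut along $S$ have compressible boundary. Then the surface $\hat S\subset M[r]$ obtained by capping off $S$ is essential, separating and new.}

{\bf Proof.} Let $X$ and $Y$ be the pieces, so that $M[r]=X[r]\cup_{\hat S}Y[r]$. Since $S$ and $\partial M$ are incompressible, the Handle Addition Lemma applies to both. So $\hat S$ is incompressible. It separates the two components of $\partial M[r]$ which come from $F$. A closed surface in $M$ cannot do this, since it misses the cocore of the 2-handle. So $\hat S$ is new.

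Suppose that $\hat S$ is $\partial$-parallel, say $X[r]=\hat S\times I$. Then $X$ is the exterior of an arc $\tau$ joining the two ends of $\hat S\times I$. Let $W\subset X$ be a maximal compression body for $\partial X$. Its inner boundary is incompressible in $\overline{X-W}$ and, by the Handle Addition Lemma, in $W[r]$. It is therefore incompressible in $\hat S\times I$. But every closed incompressible surface in $\hat S\times I$ separates the two ends, and so meets $\tau$. Hence the inner boundary is empty, and $X$ is a handlebody.

Thus $\partial X$ gives a Heegaard splitting of $\hat S\times I$, of twice the genus of $\hat S$, with both ends on one side. By [ST] such a splitting is isotopic to the one defined by a vertical arc. The compression body containing the two ends has only one essential disc up to isotopy, so $(X,r)\cong(S\times I,\partial S\times\frac12)$. Then $S$ is $\partial$-parallel, a contradiction. \qed

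\medskip
{\bf Proof of Theorem 1 (1).} Lemma 3.2 and Proposition 3.3 give $S\in\cS$ with one boundary curve and
$$\kappa(S)\le 8x+12+8(4x+8)=40x+76.$$
So $S$ has genus at most $20x+38$. Each application of Lemma 3.1 with $k=1$ raises the genus by one. Hence in every larger genus $g$ there are surfaces as in Lemma 3.4 with infinitely many different slopes $r$. By [SW], $M[r]$ is simple for all but finitely many of these. \qed

\head{\S 4. Good arcs exist.}

{\bf Proof of Proposition 3.0 (1).} Push $A_R$ and $R'$ into the interior of $R$. Let $c\subset\partial A_R$ and $c'\subset\partial R'$ be non-peripheral curves. Suppose that the pair has a short disc $D$, and choose $D$ so that $\partial D$ meets $\partial R\times\partial I$ minimally. Then $D$ is a polygon whose sides are, cyclically, an essential arc in $R\times0$, a vertical arc, an essential arc in $R\times1$, a vertical arc, and so on.

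Make the height function Morse on $D$, with distinct critical values. At a regular level $t$, the level arcs of $D$ are disjoint and pair off the vertical sides. So one of them joins two consecutive vertical sides. Its projection to $R$ is homotopic to the horizontal side between them. Call $t$ {\it low} if this happens for a side in $R\times0$, and {\it high} if it happens for a side in $R\times1$.

Every regular level is low or high. Levels near $0$ are low, and levels near $1$ are high. So there are a low level and a high level which either coincide or are separated by just one critical value. The projections of two such levels can be made disjoint, because $D$ is two-sided. Hence $D$ has a bottom side $\gamma_0$ and a top side $\gamma_1$ which are homotopic to disjoint essential arcs in $R$.

Since $D$ is short, $|\gamma_0\cap c|\le2$ and $|\gamma_1\cap\varphi^n(c')|\le2$. Replace $\gamma_0$ and $\gamma_1$ by non-peripheral boundary curves of neighbourhoods of $\gamma_i\cup\partial R$. This gives a sequence of four curves from $c$ to $\varphi^n(c')$ in which consecutive curves meet at most four times. So the distance from $c$ to $\varphi^n(c')$ in the curve graph of $R$ (the Farey graph in the two smallest cases) is bounded independently of $n$. This distance tends to infinity with $n$ [MM, Proposition 4.6], so $n$ is bounded.

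For the last statement take $R'=R_\alpha$. It has a non-peripheral boundary curve because $R$ is not a pair of pants. \qed

\medskip
For part (2), put the crossing arcs $\alpha,\alpha'$ in minimal position, so that they form no bigons and no half-bigons at $\partial B$. Let $V,V'$ be thin bands about them.

\state{Lemma 4.1.}{A component of $\alpha'\cap B_\alpha$ is essential in $B_\alpha$, unless both of its ends lie on the same long side of $V$.}

{\bf Proof.} Suppose that both ends of $\alpha$ lie on one curve. Then the long sides of $V$ lie on different curves of $\partial B_\alpha$. An inessential component of the stated kind would run from $\partial B$ to $V$, and would cut off a half-bigon.

Suppose that $\alpha$ joins different curves and that some component is inessential. Take an outermost one, $\eta$. The disc it cuts off contains no whole long side of $V$, since each long side contains an endpoint of a component. So the disc contains at most two corners of $V$. With no corner it is a bigon, and with one corner it is a half-bigon. With two corners, both ends of $\eta$ correspond to the point of $\alpha\cap\alpha'$ nearest to one end of $\alpha$, and $\eta$ closes up to a circle in $\alpha'$. All three cases are impossible. \qed

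\medskip
{\bf Proof of Proposition 3.0 (2).} The pair $(N,B)$ is firm. Suppose that both conclusions fail.

There is a disc $E\subset N$ whose boundary is essential and misses $B_{\alpha'}$. We may assume that $\partial E\cap B$ consists of $m$ parallel copies of $\alpha'$ in $V'$. Choose $m$ minimal. By firmness $m\ge2$. We view $E$ as a polygon with $m$ {\it inner sides}, which are these copies, and $m$ {\it outer sides}.

There is also a short disc $D$ for $(N,B_\alpha)$. We may assume that $\partial D\cap B$ consists of $k$ parallel copies of $\alpha$ in $V$ and at most one further arc $\varepsilon$, disjoint from $V$. For every such disc $k\ge1$, by firmness. So $\partial D$ runs across $V'$ in $n\ge1$ arcs, which we label $1,\dots,n$ in order along $\alpha'$. Each inner side of $E$ meets $\partial D$ in $n$ points, which carry these labels.

Choose the discs to minimize $(k,n,|\partial D\cap\partial E|)$ lexicographically, and remove all circles from $D\cap E$. We call the arcs of $D\cap E$ {\it chords}.

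\smallskip
{\it Claim 1. No chord has its ends on one side of $E$, or on two adjacent sides.}

Otherwise there is an outermost such chord. It cuts off an arc $\omega\subset\partial E$ which lies in one side or in two adjacent sides. Surgery on $D$ along the outermost subdisc of $E$ gives discs $D_1,D_2$, at least one of which has essential boundary.

Suppose first that $\omega$ lies in an outer side, or lies in $V$, or has an end on $\varepsilon$. Then each $D_i$, after a small isotopy, either meets $B_\alpha$ in at most one arc or has boundary in $B$. A boundary in $B$ is inessential. So one $D_i$ is short for $(N,B_\alpha)$. In the three cases it has, respectively, smaller $|\partial D\cap\partial E|$, smaller $k$, or smaller $k$ or $n$, and no earlier entry of the triple increases. This contradicts minimality.

In all other cases $\omega\cap B_\alpha$ is a copy of a component $\eta$ of $\alpha'\cap B_\alpha$. If both ends of $\omega$ lie on the same copy of $\alpha$, then one $\partial D_i$ lies in $B$. It bounds a disc in $B$, contrary to the minimal position of $\alpha$ and $\alpha'$. Otherwise $\eta$ is essential in $B_\alpha$ by Lemma 4.1. One of the $D_i$ does not contain $\varepsilon$. It meets $B_\alpha$ in a single arc isotopic to $\eta$, so it is short, and it contains fewer than $k$ copies of $\alpha$. This again contradicts minimality.

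\smallskip
{\it Claim 2. No chord has the same label at both ends.}

Both ends of such a chord lie on one arc of $\partial D\cap V'$. So some chord which is outermost in $D$ cuts off an arc in $V'$ between adjacent copies of $\alpha'$. Surgery on $E$ along the outermost subdisc gives two discs which miss $B_{\alpha'}$ and contain $m-2$ copies of $\alpha'$ in total. One of them has essential boundary, contrary to the choice of $m$.

\smallskip
{\it Claim 3. The chords cut out of $E$ a face $\Phi$ with the following property. Its boundary consists of $q\ge2$ chords and $q$ segments of inner sides, and these segments all run from label $j$ to label $j+1$, for one fixed $j$ and a suitable orientation of $\partial\Phi$.}

Call a chord {\it plain} if it cuts off an arc of $\partial E$ containing exactly one whole side $\sigma$, and $\sigma$ is an outer side. By Claim 1, the $t$ chords which cut off a given $\sigma$ in this way are parallel, and they end at the first $t$ points from $\sigma$ on each of the two neighbouring inner sides. By Claim 2 they join label $i$ to label $n+1-i$. So if $t\ge1$, then $\partial E$ runs along these two inner sides in the same direction. If $t>n/2$, then $n$ is even by Claim 2, and the face between the $(n/2)$-th chord and the next one is the required $\Phi$. So assume that $t\le n/2$ for every $\sigma$.

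If all chords are plain, put $E'=E$. Otherwise let $E'$ be a subdisc cut off by a chord $\delta$ which is not plain, chosen so that all other chords in $E'$ are plain. By Claim 1, $E'$ contains a whole inner side. On each whole inner side in $E'$, all $n$ points are ends of plain chords. So $n$ is even, and exactly $n/2$ chords go to each of the two neighbouring inner sides.

If $E'=E$, the central face is the required $\Phi$. Otherwise $\delta$ ends on the two inner sides which flank the whole inner sides of $E'$. On each of them it ends at the point following the $n/2$ plain chords. So the face of $E'$ adjacent to $\delta$ is the required $\Phi$. In both cases $j=n/2$.

\smallskip
Finally, let $Z\subset V'$ be the rectangle between the arcs of $\partial D$ labelled $j$ and $j+1$. A regular neighbourhood of $D\cup Z$ is a solid torus, and $\partial\Phi$ winds $q$ times around it. So a regular neighbourhood of $D\cup Z\cup\Phi$ is a punctured lens space with fundamental group of order $q\ge2$. This is impossible, since $N$ is irreducible and has no closed component. \qed

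\head{\S 5. Small genus gives finitely many slopes, and $x$ is usually finite.}

\state{Lemma 5.1.}{Let $r$ be a slope in $F$. If $M[r]$ is reducible, then $M$ contains an essential planar surface with non-empty boundary of slope $r$. If $M[r]$ is irreducible and contains a new essential closed surface of genus $g$, then $M$ contains an essential surface of genus $g$ with non-empty boundary of slope $r$.}

{\bf Proof.} Choose $\Sigma$ to meet the 2-handle in the fewest discs, among essential spheres in the first case and within the isotopy class of the given surface in the second. Then $\Sigma\cap M$ has boundary, and it is incompressible by minimality. If it were $\partial$-parallel, $\Sigma$ would bound a ball or be $\partial$-parallel. \qed

\medskip
Give $M$ its hyperbolic metric with geodesic boundary. Let $\ell$ denote geodesic length in $F$, and let $w>0$ be the width of an embedded collar of $F$.

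\state{Lemma 5.2.}{If $S$ is essential and $\partial$-incompressible, and $\partial S\subset F$, then $\ell(\partial S)\sinh w\le2\pi|\chi(S)|$.}

{\bf Proof.} Homotope $S$ to a pleated surface with geodesic boundary in $F$, using an ideal triangulation which spins about $\partial S$. No essential arc of $S$ is homotopic into $F$, so every such arc has length at least $2w$. Hence $\partial S$ has an embedded collar of width $w$ in the induced hyperbolic metric. This collar has area $\ell(\partial S)\sinh w$, and $S$ has area $2\pi|\chi(S)|$. \qed

\medskip
{\bf Proof of Theorem 1 (2).} The case $x=\infty$ follows from Lemma 5.1. By [SW] it remains to consider $g\ge1$ and separating slopes $r$ with $M[r]$ irreducible. Let $S$ be the surface of genus $g$ given by Lemma 5.1, with $n$ boundary curves. Perform $\partial$-compressions for as long as possible and discard discs. By $(*)$ we obtain a non-empty union $S^*$ of essential $\partial$-incompressible surfaces. Put $y=-\chi(S^*)$, so that $y\ge x\ge 2g-1$. Let $u$ be the number of curves of $\partial S^*$ of slope $r$.

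Up to isotopy $S=S^*\cup Z$, where $Z$ lies in a collar of $F$. Each component $Z_i$ of $Z$ has $t_i\ge1$ boundary curves in $\partial S$ and at least one in $\partial S^*$. So $-\chi(Z_i)\ge t_i$, unless $Z_i$ is planar with just one curve $f$ in $\partial S^*$. In that case $-\chi(Z_i)=t_i-1$, and $f$ lies in the normal closure of $r$ in $\pi_1(F)$. Then $f$ bounds a disc in the compression body $(F\times I)[r]$. Since $r$ separates, this compression body has only one essential disc, and so $f$ has slope $r$.

Summing over $i$ gives $-\chi(Z)\ge n-u$. As $-\chi(S)=2g-2+n$, we get $y\le2g-2+u$. Together with $y\ge2g-1$ this gives $u\ge y/(2g-1)$. Lemma 5.2 gives $u\,\ell(r)\sinh w\le2\pi y$. Therefore
$$\ell(r)\le 2\pi(2g-1)/\sinh w,$$
and only finitely many slopes are this short. \qed

\medskip
{\bf Proof of Theorem 1 (3).} Let $F_1,\dots,F_s$ be the other non-toral components of $\partial M$. The quasiconformal deformations of the holonomy group of $M$ are parametrized holomorphically by the product of the Teichm\"uller spaces of $F,F_1,\dots,F_s$; see [Ma]. They lift to $SL_2(\mathbb C)$, and they keep the boundary tori parabolic. The restriction to each non-toral boundary group is quasi-Fuchsian. It is determined by two conformal structures, one of which is the corresponding coordinate.

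Fix the coordinates of $F_1,\dots,F_s$. The second conformal structures of these surfaces then depend holomorphically on the coordinate of $F$. The hypothesis $\chi(F)<\sum\chi(F_i)$ says that the target of this map has smaller dimension than its source. So the map has a fibre of positive dimension. Along a component of that fibre, the characters of all boundary groups other than $\pi_1(F)$ are constant, while the trace of some $\gamma\in\pi_1(F)$ varies.

Hence the character variety of $M$ contains an algebraic curve with the same two properties. At some ideal point of this curve the trace of $\gamma$ has a pole. By [CS, \S2], $\pi_1(M)$ then acts on a tree so that $\gamma$ fixes no vertex, while the group of each component of $\partial M-F$ fixes one. By [CS, Proposition 2.3.1] this action has a dual system of incompressible, non-$\partial$-parallel surfaces disjoint from $\partial M-F$, such that the group of each complementary piece fixes a vertex. Since $\gamma$ fixes no vertex, one of these surfaces meets $F$. \qed

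\head{\S 6. Proofs of Theorems 2 and 3.}

{\bf Proof of Theorem 2.} We use the following facts from [FMP, Theorems 1.2 and 1.6, Propositions 1.3 and 2.2]. For each $h\ge2$ there is a simple small manifold $M$ which is the exterior of a knot in the handlebody of genus $h$, and which has an ideal triangulation with just two edges. Here $\partial M=F\cup T$ with $T$ a torus. One edge, $e$, has both ends on $F$. The other, $f$, joins $F$ to $T$. The induced triangulation of $T$ has one vertex and three edges $s_0,s_1,s_2$.

\smallskip
{\it A punctured M\"obius band.} The truncated face containing $s_i$ has two sides on $f$ and one on $e$, so it forms an annulus. The annuli of $s_0$ and $s_1$, joined along $e$, form an immersed pair of pants whose only double arc is $f$. Its boundary consists of $s_0$, $s_1$ and a curve in $F$ with one double point. Resolve the double arc in the way that keeps this last curve connected. We obtain a connected embedded surface $P$ with $\chi(P)=-1$, bounded by a curve $a\subset F$ and a curve of class $s_0\pm s_1$ in $T$. So $P$ is a once-punctured M\"obius band.

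Construct $P'$ from $s_0$ and $s_2$ in the same way. The curves $\partial P$ and $\partial P'$ meet an even number of times in $\partial M$, and an odd number of times in $T$. So they meet an odd number of times in $F$, and $a$ is non-separating.

\smallskip
{\it A surface in $\cS$.} Let $X$ be a regular neighbourhood of $P\cup T$, let $S$ be its frontier, and let $Y=\overline{M-X}$. Then $S$ is a twice-punctured torus. Its regions are the annulus $C=X\cap F$ about $a$ and $R=\overline{F-C}$. The manifold $X$ is the union of $T\times I$ and an $I$-bundle over $P$, glued along a vertical annulus. So $(X,C)$ is firm by Lemma 2.1, and $S$ is incompressible in $X$.

A compression of $S$ in $Y$ would produce an annulus with boundary $\partial C$. This annulus would be parallel to $C$, so that $X$ would lie in a solid torus meeting $\partial M$ only in $C$. But $T\subset X$. Hence $S$ is incompressible. It is not $\partial$-parallel: $X$ contains $T$, and if $Y$ were a product over $R$, then $M$ would be homeomorphic to $X$, which is $T\times I$ with a 1-handle attached. Thus $S\in\cS$ and $\kappa(S)=4$.

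\smallskip
{\it Genus two.} Choose a core for $S$. If $R$ were covered, it would contain $2h-2\ge2$ core arcs. The corresponding $\partial$-compressions would turn $S$ into annuli, all $\partial$-parallel, contrary to $(*)$. So $R$ is tight or free.

Take a merging arc $\alpha\subset R$, and a pseudo-Anosov map $\varphi$ of $R$ such that the arcs $\alpha_n=\varphi^n(\alpha)$ cross pairwise. Then $S(\alpha_n)$ is incompressible for all large $n$. If $R$ is free, this is Proposition 3.0 (1). If $R$ is tight, Proposition 3.0 (2) shows that at most one $S(\alpha_n)$ is compressible. These surfaces have genus two, and their boundaries are single curves of distinct slopes.

The two sides of $S(\alpha_n)$ are $X$ with a 1-handle attached, and $Y$. The first has compressible boundary. For the second, push $\partial Y$ into the interior of $M$. It has genus $h+1$ and $M$ is small, so it is compressible. Its outer side is $X\cup_C(F\times I)$, which has incompressible boundary by Lemma 2.1. So $\partial Y$ compresses in $Y$.

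Lemma 3.4 now gives the case $g=2$. Lemmas 3.1 and 3.4 give every $g\ge3$. As before, [SW] shows that all but finitely many of the manifolds $M[r]$ are simple. \qed

\medskip
{\bf Proof of Theorem 3 (1).} Write $S^3$ as the double of a tetrahedron with vertices $1,2,3,4$. Give the oriented edges $12,13,14,23,24,34$ the values $1,1,-2,2,-1,3$ in $\mathbb Z/5$. This is a nowhere zero flow, so it defines a 5-fold cyclic cover which is fully branched over each edge. Remove open neighbourhoods of the four vertices from this cover. The result $M$ has boundary components $F_1,\dots,F_4$ of genus two. It consists of ten truncated tetrahedra, with one edge $e_{ij}$ of valence ten for each pair $i,j$. Regular truncated hyperbolic tetrahedra with dihedral angle $\pi/5$ make $M$ hyperbolic with geodesic boundary. So $M$ is simple.

We claim that every connected incompressible surface $S$ whose boundary, possibly empty, lies in a single $F_i$ is $\partial$-parallel. The claim says that $M$ is small and that $x(M,F_i)=\infty$ for all $i$. With Lemma 5.1 it proves (1).

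The argument is the same for all $i$, so let $i=1$. Let $K$ be the union of the five hexagons lying over the face $234$. The complement of $K\cup F_2\cup F_3\cup F_4$ in $M$ is an open collar of $F_1$. Isotope $S$ to meet $e_{23}\cup e_{24}\cup e_{34}$ minimally, with $w_{jk}$ points on $e_{jk}$, and remove circles of intersection with the hexagons. Then each arc of $S$ in a hexagon is parallel to its side in $F_2$, $F_3$ or $F_4$. The number of arcs parallel to the side in $F_2$ is $(w_{23}+w_{24}-w_{34})/2$. This is the same for all five hexagons, and likewise for $F_3$ and $F_4$.

If $S$ misses $K$, it lies in the collar of $F_1$ and is $\partial$-parallel. Otherwise we may assume that the number above is positive. The arcs nearest to $F_2$ then form a graph parallel to $K\cap F_2$. The complement of $K\cap F_2$ in $F_2$ is a disc, the open star of the end of $e_{12}$. So $S$ contains a subsurface parallel to $F_2$ minus a disc. The boundary of this subsurface is null-homotopic in $M$, and hence bounds a disc in $S$. Therefore $S$ is closed and parallel to $F_2$. \qed

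\medskip
{\bf Proof of Theorem 3 (2).} Let $\epsilon_1,\epsilon_2,\epsilon_3$ be a basis of $(\mathbb Z/2)^3$. Colour the faces of the right-angled hyperbolic dodecahedron with the four vectors $\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_1+\epsilon_2+\epsilon_3$, so that adjacent faces have different colours. This defines a homomorphism from the reflection group onto $(\mathbb Z/2)^3$. Its kernel is the fundamental group of a closed orientable hyperbolic manifold $Q$. Over each face lies an embedded totally geodesic surface made of four right-angled pentagons. It has Euler characteristic $-1$, so it is non-orientable. Let $\Sigma$ be a non-orientable cover of this surface of degree $h-1$.

Geometrically finite subgroups of the reflection group are separable [Sc], [ALR]. So for any $w$, the $w$-neighbourhood of $\Sigma$ in the cover of $Q$ with group $\pi_1(\Sigma)$ embeds in a finite cover of $Q$. Cut this finite cover along the one-sided surface $\Sigma$. We obtain a simple manifold $M$ whose geodesic boundary $F$ is the orientation cover of $\Sigma$. Thus $F$ is connected of genus $h$, has a collar of width $w$, and has systole $s$ independent of $w$. Choose $w$ so that $s\sinh w>4\pi n$.

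Suppose that some $M[r]$ contains a new essential closed surface of genus at most $n$. By Lemma 5.1 and $(*)$, $M$ contains an essential $\partial$-incompressible surface of genus at most $n$ with $b\ge1$ boundary curves. Lemma 5.2 gives
$$b\,s\sinh w\le2\pi(2n-2+b)\le4\pi nb,$$
a contradiction. \qed

\head{References.}

{\parindent=0pt\parskip=4pt

[ALR] I. Agol, D. Long and A. Reid, The Bianchi groups are separable on geometrically finite subgroups, Ann. of Math. 153 (2001), 599--621.

[CG] A. Casson and C. Gordon, Reducing Heegaard splittings, Topology Appl. 27 (1987), 275--283.

[CGLS] M. Culler, C. Gordon, J. Luecke and P. Shalen, Dehn surgery on knots, Ann. of Math. 125 (1987), 237--300.

[CS] M. Culler and P. Shalen, Varieties of group representations and splittings of 3-manifolds, Ann. of Math. 117 (1983), 109--146.

[FHW] M. Freedman, H. Howards and Y.-Q. Wu, Extension of incompressible surfaces on the boundary of 3-manifolds, arXiv:math/9706222.

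[FMP] R. Frigerio, B. Martelli and C. Petronio, Dehn filling of cusped hyperbolic 3-manifolds with geodesic boundary, J. Differential Geom. 64 (2003), 425--455; arXiv:math/0301114.

[H] A. Hatcher, On the boundary curves of incompressible surfaces, Pacific J. Math. 99 (1982), 373--377.

[HWZ] J. Hass, S. Wang and Q. Zhou, On finiteness of the number of boundary slopes of immersed surfaces in 3-manifolds, Proc. AMS 130 (2002), 1851--1857.

[IOR] K. Ichihara, M. Ozawa and J. H. Rubinstein, Thin position for incompressible surfaces in 3-manifolds, arXiv:1511.00749.

[J] W. Jaco, Adding a 2-handle to a 3-manifold: an application to property R, Proc. AMS 92 (1984), 288--292.

[L] M. Lackenby, Attaching handlebodies to 3-manifolds, Geom. Topol. 6 (2002), 889--904.

[Li] T. Li, Images of the disk complex, Geom. Dedicata 158 (2012), 121--136.

[Ma] A. Marden, Outer Circles, Cambridge University Press, 2007.

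[MM] H. Masur and Y. Minsky, Geometry of the complex of curves I: Hyperbolicity, Invent. Math. 138 (1999), 103--149.

[MS] H. Masur and S. Schleimer, The geometry of the disk complex, J. Amer. Math. Soc. 26 (2013), 1--62.

[Q] R. Qiu, Incompressible surfaces in handlebodies and closed 3-manifolds of Heegaard genus 2, Proc. AMS 128 (2000), 3091--3097.

[QW1] R. Qiu and S. Wang, Small knots and large handle additions, arXiv:math/0402120.

[QW2] R. Qiu and S. Wang, Handle additions producing essential surfaces, Pacific J. Math. 229 (2007), 233--255.

[Sc] P. Scott, Subgroups of surface groups are almost geometric, J. London Math. Soc. 17 (1978), 555--565.

[ST] M. Scharlemann and A. Thompson, Heegaard splittings of (surface)$\times I$ are standard, Math. Ann. 295 (1993), 549--564.

[SW] M. Scharlemann and Y.-Q. Wu, Hyperbolic manifolds and degenerating handle additions, J. Austral. Math. Soc. Ser. A 55 (1993), 72--89.

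[T] W. Thurston, Three dimensional manifolds, Kleinian groups and hyperbolic geometry, Bull. AMS 6 (1982), 357--381.

[Wa] F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, Ann. of Math. 87 (1968), 56--88.

[Wu] Y.-Q. Wu, Incompressibility of surfaces in surgered 3-manifolds, Topology 31 (1992), 271--279.

}
\end{document}
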